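\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{^{\top}}
\renewcommand{\arraystretch}{1.3}

\title{A Simpler and Faster Fully Dynamic Algorithm for Counting 4-Cycles using Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of keeping an exact count of the $4$-cycles in a graph whose edges are inserted and deleted. Assadi and Shah (PODS 25) proved that worst-case update time $O(m^{2/3-\eps})$ is possible, where $m$ is the current number of edges. They obtain $\eps=0.009811$ from the bound $\omega\le 2.371339$ on the matrix multiplication exponent, and $\eps=1/24$ if $\omega=2$.

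We give a short, self-contained proof of their theorem. We write the adjacency matrix as a sum of two matrices, chosen so that no stored count needs repair when a vertex changes its degree class. The simpler algorithm is also faster: it achieves every exponent above $2\omega/(2\omega+3)$. This gives $\eps=0.0541$ from $\omega\le2.371339$, and every $\eps<2/21$ if $\omega=2$. Strassen's algorithm alone gives $\eps=0.0149$.
\end{abstract}

\section{Introduction}

In fully dynamic subgraph counting, a graph starts with no edges and changes by one edge insertion or deletion at a time. After each change, the algorithm reports how many copies of a fixed pattern, induced or not, the graph contains. For cycles, this is the graph version of a basic database problem: maintaining the size of a cyclic join.

Triangles can be counted in $O(m^{1/2})$ amortized time per update~\cite{KNNOZ20}, and $4$-cycles in $O(m^{2/3})$ amortized time~\cite{HHH22}. Assadi and Shah~\cite{AS25} discovered that fast matrix multiplication beats the exponent $2/3$, even in the worst case. Theirs is the only proof of this that we know of. It tabulates thirty data structures and needs a long case analysis to keep them correct as degrees change. So we ask:
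\begin{quote}
Question: How much machinery is needed to beat $m^{2/3}$ for dynamic $4$-cycle counting?
\end{quote}
We show that four auxiliary matrices suffice, and that they give a better bound.

\begin{theorem}\label{thm:general}
Let $\omega$ be the matrix multiplication exponent, and fix any constant
\[
0<\eps<\frac23-\frac{2\omega}{2\omega+3}.
\]
The number of $4$-cycles of a fully dynamic graph can be maintained deterministically in $O(m^{2/3-\eps})$ worst-case time per update, where $m$ is the current number of edges.
\end{theorem}

Theorem~\ref{thm:general} implies the main theorem of~\cite{AS25}, including both of its numerical values; see Table~\ref{tab:eps}. It also gains from any bound $\omega<3$, whereas the algorithm of~\cite{AS25} needs $\omega<2.5$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Bound on $\omega$} & \textbf{$\eps$ in~\cite{AS25}} & \textbf{$\eps$ in Theorem~\ref{thm:general}}\\
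\hline\hline
$\log_2 7$~\cite{Str69} & no gain & $0.0149$\\ \hline
$2.371339$~\cite{ADVXXZ25} & $0.009811$ & $0.0541$\\ \hline
$2$ (hypothetical) & $1/24$ & any $\eps<2/21$\\ \hline
\end{tabular}
\caption{Values of $\eps$ in the update time $O(m^{2/3-\eps})$.}\label{tab:eps}
\end{table}

\paragraph{Existing Lower Bounds.}
The Online Matrix-Vector conjecture excludes update time $O(m^{1/2-\gamma})$ for every constant $\gamma>0$~\cite{HKNS15,HHH22}. Our exponent approaches $4/7$ when $\omega=2$, so a gap remains.

\medskip
The version of the result for joins, Theorem~2 of~\cite{AS25}, follows as well. Layered graphs are defined in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:layered}
The bound of Theorem~\ref{thm:general} also holds for maintaining the number of layered $4$-cycles of a fully dynamic $4$-layered graph.
\end{theorem}

\subsection*{Our Techniques}

As in earlier work, we count the cycles through each updated edge. This amounts to computing one entry of $A^3$, where $A$ is the adjacency matrix.

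\paragraph{Algorithm of Previous Work.}
Hanauer, Henzinger, and Hua~\cite{HHH22} separate vertices by degree and store, among other counts, the number of wedges (paths with two edges) through low degree vertices. Assadi and Shah~\cite{AS25} identify two obstacles to going faster: $3$-paths with high degree ends and a low degree middle, and $3$-paths of the opposite shape. They overcome these by multiplying matrices in the background.

Their algorithm runs on a layered graph, with four degree classes in the outer layers and three in the inner layers. It batches updates on two time scales. Whenever a vertex changes class, its contribution to the data structures of the new class is computed, and each kind of transition has its own analysis.

\paragraph{Our Algorithm.}
We work in the graph itself and use one batch length. Three observations replace the case analysis.

The first is to \emph{freeze} rows. We write $A=L+R$. Changes to row $x$ go to $L$ until $x$ has seen many updates and is declared heavy. From then on they go to $R$. Thus every row of $L$ is sparse and $R$ has few nonzero rows, although nothing ever moves from $L$ to $R$. The wedge matrix $W=AL$ is easy to maintain, and since $A$ is symmetric,
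\begin{equation}\label{eq:main}
A^3=(L+R)\T A\,(L+R)=L\T AL+R\T W+W\T R+R\T AR .
\end{equation}
An entry of either middle term is a short sum. The outer terms are the two obstacles above.

The second is that each update changes $L\T AL$ by a few outer products whose factors are already stored. We add these up over pairs of heavy vertices, using one matrix product per batch. One more product per batch handles $R\T AR$.

The third is to \emph{query the past}. A newly heavy vertex would normally need its entries of $L\T AL$ initialized. We skip this step and record only the later changes. A query recovers the initial value from an old version of $W$, taken when the vertex was still light.

Several ingredients are borrowed. The wedge table comes from~\cite{HHH22}. Background multiplication, negative edges, and scanning the recent updates for the middle edge of a path come from~\cite{AS25}, and our two matrix products resemble the two in their warm-up algorithm. Buffering low-rank changes for fast multiplication is familiar from dynamic matrix inverse~\cite{San04}, and such changes to matrix products are kept in factored form in~\cite{NO18}. We keep old versions by the fat node method~\cite{DSST89}, and follow the changing value of $m$ by global rebuilding~\cite{Ove83}. The proof uses only balanced search trees and square matrix multiplication as black boxes.

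\paragraph{Related Work.}
Abo Khamis et al.~\cite{ACDKO26} extend heavy-light partitioning to arbitrary joins, with amortized update time $O(m^{2/3})$ for the $4$-cycle. Hanauer et al.~\cite{HHHS26} refine and test the combinatorial algorithms for four-vertex patterns. A recent preprint~\cite{OAI26} announces $\omega\le9/4$. We do not rely on it; with that bound, Theorem~\ref{thm:general} gives every exponent above $3/5$.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

Graphs are simple and undirected. Matrices have integer entries and are indexed by vertices, and $e_x$ is the unit vector of vertex $x$. For a vertex set $S$, the matrix $F|_S$ agrees with $F$ on $S\times S$ and is zero elsewhere. \textbf{Time} $t$ is the moment after the $t$-th update. We write $F_t$ for the value of $F$ at time $t$, and $\Delta F_t=F_t-F_{t-1}$. We use the word RAM model, and $\Ot$ hides factors polylogarithmic in its argument. In running times, $m$ is read as $m+2$ to cover the empty graph.

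A \textbf{$4$-layered graph} has its vertices partitioned into $V_1,\dots,V_4$, and each edge joins two cyclically consecutive parts. A $4$-cycle in it is \textbf{layered} if it meets all four parts.

\paragraph{Fast Matrix Multiplication.}
Fix a rational $\alpha$ with $\omega<\alpha\le3$. We use the standard fact that two $n\times n$ matrices of $O(\log n)$-bit integers can be multiplied deterministically in $O(n^\alpha)$ time. Given $\eps$ as in Theorem~\ref{thm:general}, we take $\alpha$ close enough to $\omega$ that
\begin{equation}\label{eq:alpha}
\frac{2\alpha}{2\alpha+3}<\frac23-\eps .
\end{equation}

\subsection{Equivalent Queries}\label{sec:equiv}

Suppose that $u\ne v$ and the edge $\{u,v\}$ is absent. In any walk $u,x,y,v$, consecutive vertices differ because there are no loops. Also $x\neq v$ and $y\neq u$, because $\{u,v\}$ is absent. So the walk is a path, and $A^3[u,v]$ is the number of $4$-cycles that inserting $\{u,v\}$ would create.

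We therefore add $A^3[u,v]$ to a counter just before inserting $\{u,v\}$, and subtract $A^3[u,v]$ just after deleting it. It remains to solve the following problem:
\begin{quote}
Support edge updates, and \textbf{queries} $(u,v)$ that ask for the current value of $A^3[u,v]$.
\end{quote}

\section{Setup for the Main Algorithm}

Until Section~\ref{sec:rebuild}, we work under one assumption.

\begin{assumption}\label{asm}
We are given in advance an upper bound $M\ge2$ on the total number of updates.
\end{assumption}

\paragraph{Parameters.}
Let $h=\lceil M^{3/(2\alpha+3)}\rceil$ and $k=\lceil h^{2\alpha/3}\rceil$, so that $k=O(M^{2\alpha/(2\alpha+3)})$. Each operation will take $\Ot(k)$ time. Since $2\le\alpha\le3$, we have
\begin{equation}\label{eq:constraints}
M\le hk,\qquad h\le k\le h^2,\qquad \sqrt{k}\cdot h^{\alpha}\le k^2 .
\end{equation}

\paragraph{Phases.}
For $i\ge1$, \textbf{phase} $i$ consists of the times $(i-1)k+1,\dots,ik$. Its \textbf{checkpoint} is the time $s=\max\{0,(i-2)k\}$. Every time $t$ in the phase satisfies $t-s\le2k$.

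The \textbf{load} $d_t(v)$ is the number of updates incident to $v$ up to time $t$, counting both insertions and deletions. Throughout a phase with checkpoint $s$, a vertex $v$ is
\begin{itemize}
\item \textbf{heavy} if $d_s(v)\ge k$, and \textbf{light} otherwise;
\item \textbf{active} if $d_s(v)\ge\sqrt k$.
\end{itemize}
Both sets are already known at the checkpoint. The loads sum to at most $2M\le2hk$, so a phase has at most $2h$ heavy vertices and at most $2h\sqrt k$ active ones. Let $H_t$ be the set of heavy vertices at time $t$, with $H_0=\emptyset$. This set only grows. A vertex that is light at time $t$ has $d_t(v)<k+2k=3k$.

\paragraph{Splitting the Adjacency Matrix.}
Initially $L=R=0$. Update $t$ adds a sign $\sigma=\pm1$ to two entries of $A$. For each of these entries $(x,y)$, we add $\sigma$ to $L[x,y]$ if $x\notin H_t$, and to $R[x,y]$ if $x\in H_t$. Then $A=L+R$ at all times. The two parts need not be symmetric, and $R$ may have negative entries. The definition gives three properties.
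\begin{itemize}
\item[(P1)] Every nonzero row of $R_t$ is indexed by a vertex of $H_t$.
\item[(P2)] Every row of $L_t$ has fewer than $3k$ nonzero entries, since row $x$ changes only while $x$ is light.
\item[(P3)] Column $v$ of each of $A_t$, $L_t$ and $R_t$ has at most $d_t(v)$ nonzero entries.
\end{itemize}

\paragraph{Storage.}
We keep a chronological list of all updates, and for each vertex a list of the updates incident to it. A prefix of the latter list enumerates the possible nonzero positions in (P2) or (P3), within the stated bound. We also list the vertices in the order in which their loads reach $k$, and likewise for $\sqrt k$. The heavy and active sets of each phase are prefixes of these two lists.

Matrix entries, loads and pointers to the lists are kept in balanced search trees. A missing value means zero or empty, so there is nothing to initialize. We never overwrite an entry or a load. A write at time $t$ inserts a record with key (position, $t$), and a read is a predecessor search. All tree sizes and all numbers below are polynomial in $M$. Hence \emph{any stored value, present or past, can be read in $O(\log M)=O(\log k)$ time}.

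\section{Main Algorithm}

This section establishes the following lemma.

\begin{lemma}\label{lem:bounded}
Under Assumption~\ref{asm}, every update and every query can be handled deterministically in $\Ot(k)$ worst-case time.
\end{lemma}

\paragraph{High Level Idea.}
A phase has $k$ updates, so it can pay for $\Ot(k^2)$ background work. By~\eqref{eq:constraints}, this covers $O(\sqrt k)$ products of $h\times h$ matrices. We spend the phase after each checkpoint multiplying matrices that were fixed at that checkpoint. A query combines the results with the at most $2k$ updates made since.

\subsection{Data Structures}

Write $P_t=L_t\T A_tL_t$; this matrix is not stored. For a phase with checkpoint $s$ and heavy set $H$, write $B=A_s|_H$; its entries are read from the history of $A$. Besides $A$, $L$ and $R$, we keep the four matrices in Table~\ref{tab:ds}. Each phase has its own $X_s$, $Y$ and $Z$. These are zero in the first two phases, where $s=0$.

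\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Data structure} & \textbf{When it is available}\\
\hline\hline
$W_t=A_tL_t$ & at every time $t$\\ \hline
$X_s=\sum_{j=1}^{s}(\Delta P_j)|_{H_j}$ & from the start of the phase\\ \hline
$Y_t=B(R_t-R_s)$ & at every time $t$ from $s$ to the end of the phase\\ \hline
$Z=$ the active columns of $BR_s$ & from the start of the phase\\ \hline
\end{tabular}
\caption{The data structures, for a phase with checkpoint $s$.}\label{tab:ds}
\end{table}

\begin{claim}\label{clm:WY}
The matrices $W$ and $Y$ can be maintained in $\Ot(k)$ worst-case time per update.
\end{claim}
\begin{proof}
We have $\Delta W_t=(\Delta A_t)L_t+A_{t-1}\Delta L_t$. The first term consists of two rows of $L_t$, up to sign. The second consists of at most two columns of $A_{t-1}$, up to sign, and these columns belong to light vertices. By (P2) and (P3), we have $O(k)$ entries to change.

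For $Y$, adding $\sigma$ to $R[x,y]$ adds $\sigma Be_x$ to column $y$, which changes at most $2h\le2k$ entries. At any moment we do this for only two phases, the current one and the next.
\end{proof}

\begin{claim}\label{clm:rank}
During update $t$, in $\Ot(k)$ time, we can write $(\Delta P_t)|_{H_t}$ as a sum of at most six outer products $pq\T$ and store their factors $p,q$, which are supported on $H_t$.
\end{claim}
\begin{proof}
Changing the three factors of $L\T AL$ one at a time gives
\[
\Delta P_t=(\Delta L_t)\T W_t+L_{t-1}\T(\Delta A_t)L_t+W_{t-1}\T\,\Delta L_t .
\]
Each of $\Delta L_t$ and $\Delta A_t$ is a sum of at most two matrices $\pm e_xe_y\T$. Substituting gives at most six outer products. Up to sign, each factor is a unit vector or a row of $L$ or $W$ at time $t-1$ or $t$. We read only its coordinates in $H_t$, of which there are at most $2h\le 2k$.
\end{proof}

\begin{claim}\label{clm:XZ}
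With $\Ot(k)$ worst-case work per update, the matrices $X_s$ and $Z$ of every phase are ready when that phase starts.
\end{claim}
\begin{proof}
Consider phase $i\ge3$, with checkpoint $s$ and heavy set $H$. We compute its matrices during phase $i-1$, which begins right after time $s$. By induction, $X_{s-k}$ is ready by then.

The difference $X_s-X_{s-k}$ is a sum of at most $6k$ stored outer products, with factors supported on $H$. Collecting the factors writes it as a product of a $2h\times6k$ matrix and a $6k\times2h$ matrix, padded with zeros if necessary. Since $B$ vanishes outside $H\times H$, the matrix $Z$ is a product of a $2h\times2h$ matrix and a $2h\times\lceil2h\sqrt k\,\rceil$ matrix.

Cut these matrices into $h\times h$ blocks. The first product needs $O(k/h)$ block multiplications and the second needs $O(\sqrt k)$. By~\eqref{eq:constraints}, $k/h\le\sqrt k$. The total time, including reading the inputs and storing $X_s$ and $Z$, is therefore $\Ot(\sqrt k\,h^\alpha)=\Ot(k^2)$. All inputs were fixed by time $s$ and stay readable, so we can spread this work evenly over the $k$ updates of phase $i-1$.
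\end{proof}

\subsection{Queries}

At time $0$ every answer is zero. So consider a query $(u,v)$ at time $t\ge1$, in a phase with checkpoint $s$ and heavy set $H=H_t$. We evaluate the terms of~\eqref{eq:main}, starting with the outer two.

\begin{claim}\label{clm:LL}
The entry $P_t[u,v]=(L_t\T A_tL_t)[u,v]$ can be computed in $\Ot(k)$ time.
\end{claim}
\begin{proof}
Let $r\le t$ be the last time at which at least one of $u,v$ was light; possibly $r=t$. It exists because $H_0=\emptyset$, and binary search finds it because the heavy set only grows. For $j\le t$, both vertices lie in $H_j$ exactly when $j>r$. Therefore
\[
P_t[u,v]=P_r[u,v]+\sum_{j=1}^{t}(\Delta P_j)|_{H_j}[u,v]
=P_r[u,v]+X_s[u,v]+\sum_{j=s+1}^{t}(\Delta P_j)|_{H_j}[u,v].
\]
The entry $X_s[u,v]$ is stored. By Claim~\ref{clm:rank}, the last sum consists of at most $12k$ products $p[u]\,q[v]$ of stored numbers. Finally, $P_r$ is symmetric, so we may assume that $u$ was light at time $r$. By (P3), the sum $P_r[u,v]=\sum_x L_r[x,u]\,W_r[x,v]$ then has fewer than $3k$ terms, which we read from the history of $L$ and $W$.
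\end{proof}

\begin{claim}\label{clm:RR}
The entry $(R_t\T A_tR_t)[u,v]$ can be computed in $\Ot(k)$ time.
\end{claim}
\begin{proof}
By (P1), $R_t\T A_sR_t=R_t\T BR_t$. Since $B$ is symmetric and $Y_t=B(R_t-R_s)$, this gives
\[
R_t\T A_tR_t=R_t\T(A_t-A_s)R_t+R_t\T Y_t+Y_t\T R_s+R_s\T BR_s .
\]
For the first term, we scan the at most $2k$ updates since time $s$. An update of $\{x,y\}$ with sign $\sigma$ contributes $\sigma\,(R_t[x,u]R_t[y,v]+R_t[y,u]R_t[x,v])$. By (P1), the $(u,v)$ entries of the next two terms are sums over $H$, which has at most $2k$ elements.

The last term is a symmetric matrix, so two cases suffice. If $v$ is active, the entry is $\sum_{x\in H}R_s[x,u]\,Z[x,v]$. If neither $u$ nor $v$ is active, then by (P3) columns $u$ and $v$ of $R_s$ each have fewer than $\sqrt k$ nonzero entries. We then evaluate $\sum_{x,y}R_s[x,u]\,B[x,y]\,R_s[y,v]$ directly, over fewer than $k$ pairs.
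\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
An update first changes $A$, $L$, $R$, the loads and the lists. It then performs the work of Claims~\ref{clm:WY}, \ref{clm:rank} and~\ref{clm:XZ}, in this order. A query obtains the outer terms of~\eqref{eq:main} from Claims~\ref{clm:LL} and~\ref{clm:RR}. By (P1), the middle terms contribute
\[
\sum_{x\in H}\bigl(R_t[x,u]\,W_t[x,v]+W_t[x,u]\,R_t[x,v]\bigr),
\]
which takes $O(h)=O(k)$ reads.
\end{proof}

\section{Getting Rid of Assumption~\ref{asm}: Rebuilding}\label{sec:rebuild}

We now allow arbitrarily many updates, and bound the time in terms of the current number of edges. To do so, we regularly replace the structure of Lemma~\ref{lem:bounded} with a fresh instance.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Divide the updates into \textbf{rounds}. A round that starts with $m_0$ edges lasts for $\ell=\lfloor m_0/2\rfloor+1$ updates. At its start we create an empty instance with $M=5\ell$. We fill this instance during the round. In the next round it receives every update and answers the queries of Section~\ref{sec:equiv}, and then it is discarded. The very first round is a single insertion, which creates no cycle and needs no query.

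To fill the instance, we keep the current edges in two search trees, \emph{pending} and \emph{copied}. At the start of the round all edges are pending. A deletion of a pending edge just removes it from its tree. Any other update is applied to both the copied tree and the new instance. After each update we also move two pending edges, or as many as remain, to the copied tree and insert them into the new instance. Since $m_0<2\ell$, nothing is pending at the end of the round, so the instance then holds exactly the current graph. The two trees now swap names.

The instance receives at most $3\ell$ updates while being filled. The next round starts with at most $m_0+\ell\le3\ell-1$ edges, so it lasts at most $(3\ell+1)/2\le2\ell$ updates. Thus Assumption~\ref{asm} holds with $M=5\ell$.

Since $\ell\le(m_0+2)/2$, the quantity $m+2$ never falls below half its initial value within a round. So throughout the two rounds in which the instance lives, $m+2\ge(m_0+2)/4\ge\ell/2$, and hence $M\le10(m+2)$. Each update to the graph causes $O(1)$ operations on at most two instances. By Lemma~\ref{lem:bounded} and~\eqref{eq:alpha}, its worst-case cost is
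\[
\Ot\bigl(m^{2\alpha/(2\alpha+3)}\bigr)=O(m^{2/3-\eps}).\qedhere
\]
\end{proof}

\section{Extending the Algorithm to Layered Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
For each $S\subseteq\{1,2,3,4\}$, use Theorem~\ref{thm:general} to maintain the number $c(S)$ of $4$-cycles in the subgraph induced by $\bigcup_{i\in S}V_i$. Each of these sixteen graphs has at most $m$ edges. By inclusion--exclusion, the number of $4$-cycles that meet all four parts is $\sum_S(-1)^{4-|S|}c(S)$.
\end{proof}

\begin{thebibliography}{ADVXXZ25}

\bibitem[ACDKO26]{ACDKO26}
M.~Abo Khamis, E.~Chmielewski, A.~Draghici, A.~Kara, and D.~Olteanu.
Maintaining queries under updates using heavy-light partitioning of the input relations.
\emph{Proc. ACM Manag. Data}, 4(2), 2026. arXiv:2605.08397.

\bibitem[ADVXXZ25]{ADVXXZ25}
J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou.
More asymmetry yields faster matrix multiplication.
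In \emph{SODA}, 2025.

\bibitem[AS25]{AS25}
S.~Assadi and V.~Shah.
An improved fully dynamic algorithm for counting 4-cycles in general graphs using fast matrix multiplication.
In \emph{PODS}, 2025. arXiv:2504.10748.

\bibitem[DSST89]{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
\emph{J. Comput. Syst. Sci.}, 38(1):86--124, 1989.

\bibitem[HHH22]{HHH22}
K.~Hanauer, M.~Henzinger, and Q.~C. Hua.
Fully dynamic four-vertex subgraph counting.
In \emph{SAND}, 2022. arXiv:2106.15524.

\bibitem[HHHS26]{HHHS26}
K.~Hanauer, S.~Heck, M.~Henzinger, and L.~Sidl.
Fully dynamic triangle and 4-vertex subgraph counting: From theory to practice and back again.
arXiv:2610.29776, 2026.

\bibitem[HKNS15]{HKNS15}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
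In \emph{STOC}, 2015.

\bibitem[KNNOZ20]{KNNOZ20}
A.~Kara, H.~Q. Ngo, M.~Nikolic, D.~Olteanu, and H.~Zhang.
Maintaining triangle queries under updates.
\emph{ACM Trans. Database Syst.}, 45(3), 2020.

\bibitem[NO18]{NO18}
M.~Nikolic and D.~Olteanu.
Incremental view maintenance with triple lock factorization benefits.
In \emph{SIGMOD}, 2018. arXiv:1703.07484.

\bibitem[Ope26]{OAI26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Ove83]{Ove83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
LNCS 156, Springer, 1983.

\bibitem[San04]{San04}
P.~Sankowski.
Dynamic transitive closure via dynamic matrix inverse.
In \emph{FOCS}, 2004.

\bibitem[Str69]{Str69}
V.~Strassen.
Gaussian elimination is not optimal.
\emph{Numer. Math.}, 13:354--356, 1969.

\end{thebibliography}
\end{document}
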